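\documentclass[11pt]{amsart}
\usepackage[lmargin=1.2in,rmargin=1.2in]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\title[The optimal decay in Efimov's homeomorphism test]{On the optimal decay \\ in Efimov's homeomorphism test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $C^1$ maps $F$ of $\R^n$, $n\geq 2$, that satisfy $|DF(x)v|\geq a(|x|)|v|$ for those vectors $v$ which are orthogonal to $DF(x)v$, where $a$ is positive and nonincreasing. We prove that all such maps are injective if and only if $\int^\infty r\,a(r)^2\,\d r=\infty$, and that the same condition characterizes the convexity of their images. This determines the optimal decay in Efimov's 1968 test for planar homeomorphisms, and extends the test to every dimension. The proof continues an inverse branch, one dyadic scale at a time, through skew-symmetric perturbations of $F$. As an application, no entire graph has Ricci curvature at most $-c/(1+|x|^2)$, however small $c>0$ is.
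\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deciding from the derivative alone whether a map $F\in C^1(\R^n,\R^n)$ is injective is one of the oldest problems of global analysis. Hadamard's theorem \cite{Had} (see also \cite{Pla}) says that $F$ is a diffeomorphism if $|DF(x)v|\geq a(|x|)|v|$ for all $x$ and $v$, with $a$ positive, nonincreasing and not integrable. A criterion of a different kind is monotonicity: if $DF(x)v\cdot v$ never vanishes for $v\neq0$, then $F$ is injective, and no quantitative bound is needed (see \cite{GN,Min}).

A third criterion came out of Efimov's theorem \cite{Ef64} that no complete surface in $\R^3$ has Gauss curvature at most $-1$. In \cite{Ef68} he proved that a $C^1$ map of the plane is injective, with convex image, as soon as
\begin{align}\label{eq:efimov}
\det DF<0,\qquad |\det DF|\geq a\,|\operatorname{curl}F|+a^2
\end{align}
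for a positive function $a=a(x)$ with $|1/a(x)-1/a(y)|\leq C_1|x-y|+C_2$. Thus $a$ may decay like $1/|x|$, but no faster. Related planar results, under a uniform gap in the real spectrum of $DF$, were obtained in connection with the Markus--Yamabe problem \cite{CGL,FGR}. We refer to \cite{Al91,Al10} for the relation between the theorems of Efimov and Hadamard, and for the search for a version of \eqref{eq:efimov} in higher dimension.

Two questions arise: what is Efimov's test in $\R^n$, and what is its counterpart of Hadamard's integral condition? In this paper we answer both. Throughout, $n\geq2$ and $a\colon[0,\infty)\to(0,\infty)$ is nonincreasing. We impose Hadamard's bound only in the directions where monotonicity fails:
\begin{align}\label{eq:E}
|DF(x)v|\geq a(|x|)\,|v|\qquad\text{for all $x,v\in\R^n$ such that } DF(x)v\cdot v=0.
\end{align}
For planar maps with negative Jacobian, this is the inequality in \eqref{eq:efimov}. We show in Theorem~\ref{thm:main} that \eqref{eq:E} forces injectivity precisely when
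\begin{align}\label{eq:div}
\int_0^\infty r\,a(r)^2\,\d r=\infty .
\end{align}
As far as we know, this is new already for $n=2$.

The difficulty is that \eqref{eq:E} concerns a cone with empty interior and gives no bound on $DF^{-1}$, so one cannot estimate the length of a lifted path as in Hadamard's theorem. What \eqref{eq:E} does provide is a family of local diffeomorphisms $x\mapsto F(x)-Sx$, with $S$ small and skew-symmetric. Their inverses, viewed as a single function of the target point and of $S$, are constant along certain straight lines. We use these lines to prove a maximum principle on suitable concave regions, and this replaces the missing derivative bound.

Condition \eqref{eq:E} also has a geometric meaning: the gradient of $u$ satisfies it whenever the graph of $u$ has Ricci curvature at most $-a^2$. This leads to a decay estimate for entire graphs, Theorem~\ref{thm:graphs}.

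\section{The pointwise condition and skew-symmetric perturbations}

We begin with linear algebra. We write $\|S\|$ for the operator norm of a matrix and $|S|\geq\|S\|$ for its Hilbert--Schmidt norm, and we set $(e\otimes x)v:=(x\cdot v)e$.

\begin{proposition}\label{prop:algebra}
Let $A$ be a real $n\times n$ matrix and let $a>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $|Av|\geq a|v|$ whenever $Av\cdot v=0$;
\item[(ii)] $A-S$ is invertible for every skew-symmetric $S$ with $\|S\|<a$.
\end{enumerate}
Both hold if $A$ is symmetric and has no eigenvalue in an interval $(-\mu,\lambda)$, where $\lambda,\mu>0$ and $\lambda\mu\geq a^2$.
\end{proposition}

\begin{remark}\label{rem:plane}
Let $n=2$ and let $J$ be the rotation by $\pi/2$. Then
\[
\det(DF-tJ)=\det DF-t\operatorname{curl}F+t^2 .
\]
If $\det DF<0$, this polynomial has no root in $(-a,a)$ exactly when \eqref{eq:efimov} holds. For either sign of the Jacobian, (ii) says that $JA$ has no real eigenvalue in $(-a,a)$.
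\end{remark}

\begin{proof}
If $Av=Sv$ with $v\neq0$ and $\|S\|<a$, then $Av\cdot v=0$ and $|Av|<a|v|$. Conversely, let $v$ be a unit vector with $Av\cdot v=0$ and $|Av|<a$. Then $S:=Av\otimes v-v\otimes Av$ satisfies $\|S\|=|Av|<a$ and $Sv=Av$.

In the symmetric case, the matrix $(A-\lambda)(A+\mu)$ is nonnegative. Hence
\[
|Av|^2\geq(\lambda-\mu)\,Av\cdot v+\lambda\mu|v|^2 ,
\]
which gives (i).
\end{proof}

Let $\mathfrak{so}(n)$ be the space of skew-symmetric matrices. To a map $F$ satisfying \eqref{eq:E} we associate the open set
\[
\mathcal U:=\{(x,S)\in\R^n\times\mathfrak{so}(n)\colon DF(x)-S\text{ is invertible}\}
\]
and the local diffeomorphism
\[
\Pi\colon\mathcal U\to\R^n\times\mathfrak{so}(n),\qquad \Pi(x,S):=(F(x)-Sx,S).
\]
By Proposition~\ref{prop:algebra},
\begin{align}\label{eq:admissible}
|S|<a(|x|)\quad\Longrightarrow\quad(x,S)\in\mathcal U .
\end{align}
In particular, $F$ is a local diffeomorphism.

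For fixed $x$, the map $S\mapsto(F(x)-Sx,S)$ is affine. More precisely, if $x\neq0$ and $e\cdot x=0$, then
\begin{align}\label{eq:S1}
S_1:=\frac{e\otimes x-x\otimes e}{|x|^2}\qquad\text{satisfies}\qquad S_1x=e,\qquad |S_1|^2=\frac{2|e|^2}{|x|^2}.
\end{align}
So a solution $x$ of $F(x)-Sx=\xi$ remains a solution when $(\xi,S)$ is replaced by $(\xi-te,S+tS_1)$. These are the lines mentioned in the introduction.

\section{The global inversion problem}

\subsection{The optimal condition: Theorem~\ref{thm:main}}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and let $a\colon[0,\infty)\to(0,\infty)$ be nonincreasing. The following are equivalent:
\begin{enumerate}
\item[(i)] $\int_0^\infty r\,a(r)^2\,\d r=\infty$;
\item[(ii)] every $F\in C^1(\R^n,\R^n)$ satisfying \eqref{eq:E} is injective;
\item[(iii)] every $F\in C^1(\R^n,\R^n)$ satisfying \eqref{eq:E} has convex image.
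\end{enumerate}
\end{theorem}

\begin{remark}
Efimov's hypothesis on $1/a$ implies $a(x)\geq c/(1+|x|)$. By Remark~\ref{rem:plane}, Theorem~\ref{thm:main} therefore contains the result of \cite{Ef68} quoted above. If $a(r)=r^{-1}(\log r)^{-\beta}$ for large $r$, the test is valid exactly for $\beta\leq\frac12$, whereas Hadamard's condition allows $\beta\leq1$.
\end{remark}

\begin{remark}
Let $n=2$. Applying the theorem to $JF$, we see that a $C^1$ map $F$ is injective if $DF(x)$ has no real eigenvalue of modulus less than $a(|x|)$ and \eqref{eq:div} holds, and that \eqref{eq:div} cannot be weakened. For constant $a$, this injectivity statement is due to Cobo, Gutierrez and Llibre \cite{CGL}.
\end{remark}

\begin{remark}
Let $u\in C^2(\R^n)$ have nondegenerate indefinite Hessian, and let $\lambda>0>-\mu$ be the eigenvalues of $D^2u$ closest to zero on either side. If $\lambda\mu\geq a(|x|)^2$ and \eqref{eq:div} holds, then $Du$ is a diffeomorphism onto a convex domain. No separate lower bound on $\lambda$ or $\mu$ is required.
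\end{remark}

We shall use two standard facts about a local homeomorphism between manifolds. First, two lifts\footnote{A lift of a continuous map $\gamma$ through $\Pi$ is a continuous map $\tilde\gamma$ with values in $\mathcal U$ such that $\Pi\circ\tilde\gamma=\gamma$. A lift of a set is a lift of its inclusion. The same words are used for $F$.} of a path that agree at one time agree at all times. Second, if a compact path has a lift, then so does every nearby path, starting near the same initial point, and the lift depends continuously on the path.

\subsection{A continuation principle for inverse branches}

The heart of the proof is the next proposition. Perturbing a planar map by small linear maps is a device used in \cite{CGL,FGR}. Sweeping a region by concave hypersurfaces is the classical scheme of Hartogs, and continuation along characteristics that cross the boundary is in the spirit of Zerner's theorem \cite{Zer}. In our situation the admissible perturbations shrink at infinity, so the hypersurfaces have to be changed at each scale.

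\begin{proposition}[Filling triangles]\label{prop:triangle}
Assume \eqref{eq:E} and \eqref{eq:div}, and let $T\subset\R^n$ be a closed nondegenerate triangle. Then every lift through $F$ of the union of two sides of $T$ extends to a lift of $T$.
\end{proposition}

\begin{proof}
We divide the argument into four steps.

\smallskip
\noindent\emph{Step 1: the parameter space.}
Choose affine coordinates $\xi=(p,q,w)\in\R\times\R\times\R^{n-2}$ in the target such that
\[
T=\{|q|\leq p\leq1,\ w=0\}
\]
and the two given sides lie in $\{p=|q|\}$. Scalar products and lengths of vectors in $\R^n$ still refer to the original Euclidean structure. Fix $L$ such that every vector with coordinates $(e_1,e_2,0)$ and $\max(|e_1|,|e_2|)=1$ has length at most $L$.

Since $F$ is a local diffeomorphism, the given lift extends to the arc $\{p=|q|\leq1+\eta,\ w=0\}$ for some $\eta\in(0,1]$. For $\rho>0$ define
\begin{align*}
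\mathcal P&:=\{(p,q,w,S)\colon |q|\leq p\leq1+\eta,\ |w|\leq\rho,\ |S|\leq\rho\},\\
\mathcal B&:=\mathcal P\cap\{p=|q|\}.
\end{align*}
The set $\mathcal B$ is a union of small translates of that arc. So we can fix $\rho$ such that $\mathcal B$ has a lift through $\Pi$ which agrees with the given one at $w=0$, $S=0$.

Each $z=(p,q,w,S)\in\mathcal P$ is joined to $\mathcal B$ by the \emph{vertical segment} from $(|q|,q,w,S)$ to $z$. Let $\mathcal O$ be the set of those $z$ whose vertical segment lifts through $\Pi$, starting from the lift of $\mathcal B$. Write $(G(z),S)$ for the endpoint of the lifted segment. Then $\mathcal O$ is relatively open in $\mathcal P$, it contains $\mathcal B$, and $G\colon\mathcal O\to\R^n$ is continuous. It suffices to prove that $T\times\{0\}\subset\mathcal O$.

\smallskip
\noindent\emph{Step 2: the sweeping regions.}
Set $\kappa:=\eta/8$ and $\gamma:=\kappa/(4L^2)$. Choose $R_0$ with $R_0\geq\max_{\mathcal B}|G|$ and $\gamma R_0^2\geq\rho^{-2}$, and let $R_j:=2^jR_0$. For $c\in[0,1]$ define
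\begin{align*}
\Psi_j(z)&:=p-\kappa q^2+\rho^{-2}|w|^2+\gamma R_j^2|S|^2,\\
D_j(c)&:=\{z\colon |q|\leq p\leq1+\eta,\ \Psi_j(z)\leq c\}.
\end{align*}
If $|q|\leq p\leq1+\eta$, then $\kappa q^2\leq\min(p/4,\eta/2)$. It follows that $D_j(c)$ is a compact subset of $\mathcal P$ that does not meet $\{p=1+\eta\}$, and that $D_j(0)$ is a single point of $\mathcal B$. Moreover, $D_j(c)$ contains the vertical segment of each of its points, and $D_j(1)\supset T\times\{0\}$.

We now define
\[
\delta_j:=\min\big(\kappa/2,\ \gamma R_j^2\,a(R_{j+1})^2\big),\qquad c_0:=0,\qquad c_{j+1}:=\min(1,c_j+\delta_j).
\]
Since $a$ is nonincreasing,
\[
\int_{R_{j+1}}^{R_{j+2}}r\,a(r)^2\,\d r\leq6R_j^2\,a(R_{j+1})^2 .
\]
Thus \eqref{eq:div} gives $\sum_j\delta_j=\infty$, and $c_j=1$ for large $j$. The proposition will follow once we show that, for every $j$,
\begin{align}\label{eq:induction}
D_j(c_j)\subset\mathcal O\qquad\text{and}\qquad |G|\leq R_j\ \text{ on } D_j(c_j).
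\end{align}

This is clear for $j=0$. Assume it for some $j$, and abbreviate
\[
E:=\mathcal B\cup D_j(c_j),\qquad D(c):=D_{j+1}(c)\quad\text{for } c\in[c_j,c_{j+1}].
\]
The set $E$ is compact, $D(c_j)\subset E\subset\mathcal O$, and $|G|\leq R_j$ on $E$. At a point of $D(c)\setminus E$ we have $\Psi_j>c_j$ and $\Psi_{j+1}\leq c_j+\delta_j$. Subtracting, we find
\begin{align}\label{eq:smallS}
3\gamma R_j^2|S|^2\leq\delta_j,\quad\text{and hence}\quad |S|<a(R_{j+1}),\qquad\text{on the closure of } D(c)\setminus E.
\end{align}
So, although the whole region may contain much larger matrices $S$, the part that we are adding only contains matrices that are admissible for $|x|\leq R_{j+1}$.

\smallskip
\noindent\emph{Step 3: if $D(c)\subset\mathcal O$, then $|G|<R_{j+1}$ on $D(c)$.}
Suppose not. Moving along a vertical segment, we find $z=(\xi,S)\in D(c)$ such that $x:=G(z)$ satisfies $|x|=R_{j+1}$. Note that $z\notin E$.

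The vectors with coordinates $(e_1,e_2,0)$ form a two-dimensional space, so one of them satisfies
\[
e\cdot x=0,\qquad\max(|e_1|,|e_2|)=1 .
\]
With $S_1$ as in \eqref{eq:S1}, consider the line $z(t):=(\xi-te,S+tS_1)$. Along it,
\[
\Psi_{j+1}(z(t))=\Psi_{j+1}(z)+\ell t+\big(\gamma R_{j+1}^2|S_1|^2-\kappa e_2^2\big)t^2,
\]
where
\[
\ell=-e_1+2\kappa qe_2+2\gamma R_{j+1}^2\langle S,S_1\rangle .
\]
Replacing $e$ by $-e$ if necessary, we may assume that $\ell\leq0$. By \eqref{eq:S1} and \eqref{eq:smallS},
\[
\gamma R_{j+1}^2|S_1|^2\leq2\gamma L^2=\frac\kappa2,\qquad \gamma R_{j+1}^2|S|^2\leq\frac43\delta_j\leq\frac{2\kappa}3 .
\]
If $|e_2|=1$, the coefficient of $t^2$ is at most $-\kappa/2$. If $|e_1|=1$, that coefficient is at most $\kappa/2$, while $|\ell|\geq1-4\kappa-2\kappa\geq\frac14$. Since $\kappa\leq\frac18$, in both cases
\begin{align}\label{eq:descent}
\Psi_{j+1}(z(t))\leq c-\frac\kappa2t^2\qquad\text{for } 0\leq t\leq1 .
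\end{align}

By \eqref{eq:descent}, the segment $z([0,1])$ can leave $D(c)$ only through $\mathcal B$. If it does not meet $\mathcal B$, then $z(1)\in D(c_j)\subset E$, because $c-\kappa/2\leq c_j$. Hence there is a first time $t_0\in(0,1]$ with $z(t_0)\in E$, and $z([0,t_0])$ lies in the closure of $D(c)\setminus E$.

By \eqref{eq:smallS} and \eqref{eq:admissible}, the path $t\mapsto(x,S+tS_1)$ stays in $\mathcal U$ for $t\in[0,t_0]$. By \eqref{eq:S1}, it is a lift of $z(t)$. The path $t\mapsto(G(z(t)),S+tS_1)$ is another lift, and the two agree at $t=0$. Therefore $G(z(t_0))=x$, which contradicts the bound $|G|\leq R_j$ on $E$.

\smallskip
\noindent\emph{Step 4: the continuity argument.}
The set of $c\in[c_j,c_{j+1}]$ with $D(c)\subset\mathcal O$ is an interval containing $c_j$. It is relatively open, because $\mathcal O$ is open and the compact sets $D(c')$ decrease to $D(c)$ as $c'\downarrow c$.

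To see that it is closed, let $c>c_j$ be such that $D(c')\subset\mathcal O$ for all $c'\in[c_j,c)$, and let $z=(\xi,S)\in D(c)\setminus E$. Since $\Psi_{j+1}$ is strictly increasing in $p$, the vertical segment of $z$ lifts except possibly at its endpoint, and $|G|<R_{j+1}$ along it by Step 3. Let $x$ be a limit point of $G$ at the endpoint. Then $|x|\leq R_{j+1}$ and $F(x)-Sx=\xi$. By \eqref{eq:smallS} and \eqref{eq:admissible}, $(x,S)\in\mathcal U$. The local inverse of $\Pi$ at this point agrees with the lift at points arbitrarily close to $z$, hence on a final piece of the segment. So it extends the lift to $z$, that is, $z\in\mathcal O$.

We conclude that $D(c_{j+1})\subset\mathcal O$. Together with Step 3, this is \eqref{eq:induction} for $j+1$.
\end{proof}

\subsection{Counterexamples below the threshold}

We next show that \eqref{eq:div} is necessary. The idea is to map the plane onto the outer side of a convex curve. If the curve turns by more than $\pi$, this region overlaps itself.

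\begin{proposition}\label{prop:examples}
Assume that $\int_0^\infty r\,a(r)^2\,\d r<\infty$. Then there is a smooth map of $\R^n$ that satisfies \eqref{eq:E} and is not injective, and there is one that satisfies \eqref{eq:E} and has nonconvex image.
\end{proposition}

\begin{proof}
Extend $a$ by $a(0)$ to negative arguments, and replace $a(r)$ by a smooth average of $a$ over $[r-1,r]$. This does not decrease $a$ and keeps the integral finite, so we may assume that $a$ is smooth. By monotonicity, $(1+r^2)a(r)^2$ is bounded. Since we can multiply $F$ by a large constant, it is enough to obtain \eqref{eq:E} with $ca$ in place of $a$, for some $c>0$.

\smallskip
\noindent\emph{Step 1: the target.}
We identify $\R^2$ with $\mathbb C$ and fix $\alpha\in(0,2\pi)\setminus\{\pi\}$. Let $\kappa\geq0$ be a smooth even function, supported in $[-1,1]$, nonincreasing on $[0,\infty)$, and with integral $\alpha$. Set
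\[
\theta(s):=\int_0^s\kappa,\qquad N:=e^{i\theta},\qquad \tau:=iN .
\]
Let $\Gamma$ be a curve with $\Gamma'=\tau$ and $\Gamma(0)\in\R$, so that $\Gamma(-s)=\overline{\Gamma(s)}$. For $s\geq1$ the curve runs along a line, which is not horizontal because $\alpha\neq\pi$. After a real translation we thus have $\Gamma(s)=(s+s_0)\tau(s)$ for $s\geq1$. Let $\chi$ be the even convex function with $\chi'=2\theta/\alpha$ and $\chi(s)=s+s_0$ for $s\geq1$.

On the half-plane $P:=\{(s,t)\colon t>0\}$, consider
\[
Z(s,t):=\Gamma(s)+tN(s).
\]
Since $Z_s=(1+\kappa t)\tau$ and $Z_t=N$, this is a local diffeomorphism. We use $\xi=Z$ as a local Euclidean coordinate on $P$.

For $|s|\geq1$ we have $Z/N=t+i\chi(s)\operatorname{sign}s$, and for $|s|\leq1$ we have $Z/N=t+O(1)$. Hence $|Z|\to\infty$ as $|s|+t\to\infty$, and for $|s|+t$ large
\[
\vartheta:=\theta+\operatorname{Arg}(Z/N)
\]
is a smooth branch of $\arg Z$. It is odd in $s$, and it tends to $\vartheta_*:=(\pi+\alpha)/2$ as $s\to+\infty$ with $t$ bounded.

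If $\alpha<\pi$, then $\Gamma$ bounds a closed convex set which is not a half-plane, and $Z(P)$ is its complement. So $Z(P)$ is not convex. If $\alpha>\pi$, then $\vartheta=\pi$ at some point with $s>0$. There $Z(s,t)=Z(-s,t)$, so $Z$ is not injective.

\smallskip
\noindent\emph{Step 2: the inverse map near the curve.}
Choose a smooth nonincreasing function $b\colon(0,\infty)\to[0,\infty)$ which vanishes for $t\geq1$ and is defined, for small $t$, by
\[
t=\int_{b(t)}^\infty r\,a(r/2)^2\,\d r .
\]
This is where the convergence of the integral is used. We have $b(t)\to\infty$ as $t\to0$, and
\begin{align}\label{eq:b}
-b\,b'=a(b/2)^{-2}\qquad\text{for small } t.
\end{align}
Define $h(s,t):=\int_t^1b-t\chi(s)$. On $\{t<2\}$ we set
\begin{align}\label{eq:G-near}
G:=D_\xi h=-(b+\chi)N-\frac{t\chi'}{1+\kappa t}\,\tau .
\end{align}
In the frame $(N,\tau)$, the symmetric matrix $D_\xi G=D_\xi^2h$ has entries
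\begin{gather*}
h_{NN}=-b'\geq0,\qquad h_{N\tau}=-\frac{\chi'}{(1+\kappa t)^2},\\
h_{\tau\tau}=-\frac{\kappa(b+\chi)}{1+\kappa t}-\frac{t\chi''}{(1+\kappa t)^2}+\frac{t^2\chi'\kappa'}{(1+\kappa t)^3}.
\end{gather*}
For $|s|\geq1$, its determinant is $-1$ and its negative eigenvalue is at least $-1$.

Now let $|s|\leq1$, and let $t$ be so small that \eqref{eq:b} holds and $b\geq1+2\max_{[-1,1]}|\chi|$. Then $|G|\geq b/2$. Since $\chi''\geq0$ and $\chi'\kappa'\leq0$, we have $-Cb\leq h_{\tau\tau}\leq0$. Moreover $h_{NN}>0$, $h_{\tau\tau}<0$ for $s=0$, and $h_{N\tau}\neq0$ for $s\neq0$. So the determinant is negative, and by \eqref{eq:b} its modulus is at most $1+Ca(b/2)^{-2}$. The negative eigenvalue is at least $-Cb\geq-2C|G|$.

Recalling that $a$ is nonincreasing and that $(1+r^2)a^2$ is bounded, we obtain
\begin{align}\label{eq:example-bounds}
0<-\det D_\xi G\leq\frac{C}{a(|G|)^2},\qquad D_\xi G\geq-\frac{C}{a(|G|)^2}\operatorname{Id}
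\end{align}
on $\{t<2\}$, outside a compact subset of $P$.

\smallskip
\noindent\emph{Step 3: completing $G$ to a diffeomorphism.}
Since $\alpha-\frac\pi2-\vartheta_*=\frac\alpha2-\pi<0$, there is a smooth odd function $\Theta$ on $\R$ with $\Theta'<0$ and
\[
\Theta(\vartheta)=\alpha-\frac\pi2-\vartheta\qquad\text{on a neighborhood of } [\vartheta_*,\infty).
\]
For $t>1$ and $|s|+t$ large, we set
\begin{align}\label{eq:G-far}
G:=|Z|\,e^{i\Theta(\vartheta)} .
\end{align}
If $1<t<2$ and $s$ is large, then $Z=e^{i\alpha/2}(t+i\chi)$, and both \eqref{eq:G-near} and \eqref{eq:G-far} equal $-e^{i\alpha/2}(\chi+it)$. By symmetry, they also agree when $-s$ is large. Where \eqref{eq:G-far} applies, the singular values of $D_\xi G$ are $1$ and $|\Theta'|$, so $D_\xi G$ is invertible and bounded.

We have now defined a local diffeomorphism $G$ outside a compact subset of $P$, and $|G|\to\infty$ as $(s,t)$ leaves every compact subset of $P$. Let us compute its winding number along the boundary of the rectangle $\{|s|\leq M,\ M^{-1}\leq t\leq M\}$, for $M$ large. Along the part $t\geq1$, run from $s=-M$ to $s=M$, the argument of $G$ changes by $\alpha-2\pi+o(1)$. Along the remaining part, $G/N$ has negative real part and is almost real at the endpoints, so the argument changes by $-\alpha+o(1)$. The winding number is therefore $-1$.

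For large $R$, the restriction of $G$ to $\{|G|\geq R\}$ is a proper local diffeomorphism onto $\{|x|\geq R\}$, hence a finite covering. It is connected because $P$ has one end, and it has one sheet by the computation above. By the smooth Schoenflies theorem, after enlarging $R$, it extends to a diffeomorphism $G\colon P\to\R^2$.

\smallskip
\noindent\emph{Step 4: conclusion.}
For $x=(x',x'')\in\R^2\times\R^{n-2}$, set
\[
F(x):=\big(Z(G^{-1}(x')),x''\big).
\]
Where \eqref{eq:example-bounds} applies, $DF$ is symmetric with eigenvalues $\lambda,-\mu,1,\dots,1$, where $\lambda,\mu>0$ and $\min(\lambda,1)\,\mu\geq a(|x'|)^2/C$. There we use the last part of Proposition~\ref{prop:algebra}. At all other points, $DF^{-1}$ is uniformly bounded. Since $a(|x|)\leq a(|x'|)\leq a(0)$, condition \eqref{eq:E} holds with $ca$ in place of $a$. By Step 1, $F$ is not injective if $\alpha>\pi$, and its image is not convex if $\alpha<\pi$.
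\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

It remains to put the two propositions together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:examples}, each of (ii) and (iii) implies (i).

Assume (i), and let $F$ satisfy \eqref{eq:E}. Write $x\sim y$ if the segment from $F(x)$ to $F(y)$ lifts to a path from $x$ to $y$. This relation is reflexive and symmetric. It is also transitive: for three points with noncollinear images this is Proposition~\ref{prop:triangle}, and for collinear images it follows from the uniqueness of lifts. The equivalence classes are open, because $F$ is a local diffeomorphism. Since $\R^n$ is connected, $x\sim y$ for all $x$ and $y$.

In particular, $F(\R^n)$ is convex. If $F(x)=F(y)$, then $x$ and $y$ are joined by a lift of a constant path, so $x=y$.
\end{proof}

\section{An application to graphs of negative Ricci curvature}

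Reilly \cite{Rei} and Yau \cite{Yau} asked whether a complete hypersurface of $\R^{n+1}$ can have Ricci curvature bounded above by a negative constant. Smyth and Xavier \cite{SX} excluded this for $n=3$, and for $n\geq4$ when the sectional curvatures omit some real value.

For graphs there are quantitative results, going back to Heinz \cite{Hei} and Chern \cite{Che}. In particular, Fontenele \cite{Fon} showed that, for $n\geq3$, a graph of negative Ricci curvature over a ball of radius $r$ has a point where the second fundamental form has norm at most $C(n)/r$. For an entire graph, this rules out $\operatorname{Ric}\leq-c/(1+|x|^2)$ when $c$ is large. Theorem~\ref{thm:main} allows us to rule it out for every $c>0$.

\begin{theorem}\label{thm:graphs}
Let $u\in C^2(\R^n)$, $n\geq2$, and let $k\colon[0,\infty)\to(0,\infty)$ be nonincreasing. Suppose that the graph of $u$ satisfies\footnote{For a $C^2$ graph, the Ricci curvature is defined by the Gauss equation \eqref{eq:gauss}.} $\operatorname{Ric}\leq-k(|x|)$ at $(x,u(x))$, for every $x\in\R^n$. Then
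\begin{align}\label{eq:graphs}
\int_1^\infty\big(r^2k(r)\big)^n\,\frac{\d r}{r}<\infty .
\end{align}
In particular, $r^2k(r)\to0$ as $r\to\infty$.
\end{theorem}

\begin{proof}
If $\int_0^\infty rk(r)\,\d r<\infty$, then $r^2k$ is bounded by monotonicity, and \eqref{eq:graphs} follows. So we may assume that this integral diverges.

Let $\nu$ be the upward unit normal, $A$ the shape operator, $\kappa_1,\dots,\kappa_n$ its eigenvalues, and $H=\operatorname{tr}A$. The Gauss equation reads
\begin{align}\label{eq:gauss}
\operatorname{Ric}=HA-A^2,\qquad\text{so that}\qquad \kappa_i(\kappa_i-H)\geq k(|x|)\quad\text{for all } i.
\end{align}
For $v\in\R^n$, let $\hat v:=(v,Du\cdot v)$ be the corresponding tangent vector. Then $|\hat v|\geq|v|$ and
\[
A\hat v\cdot\hat w=\frac{D^2u\,v\cdot w}{\sqrt{1+|Du|^2}},\qquad\text{whence}\qquad |A\hat v|\leq|D^2u\,v| .
\]
If $D^2u\,v\cdot v=0$, then \eqref{eq:gauss} gives
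\[
|D^2u\,v|^2\geq|A\hat v|^2=-\operatorname{Ric}(\hat v,\hat v)\geq k(|x|)|v|^2 .
\]
Thus $Du$ satisfies \eqref{eq:E} with $a=\sqrt k$, and it is injective by Theorem~\ref{thm:main}. The Gauss map of the graph $\mathcal M$ is then injective too, so
\begin{align}\label{eq:total}
\int_{\mathcal M}|\det A|\,\d\mathcal H^n\leq\mathcal H^n(\mathbb S^n).
\end{align}
For $n=2$ we have $|\det A|\geq k(|x|)$, and \eqref{eq:total} contradicts the divergence of $\int rk\,\d r$. From now on, let $n\geq3$.

We bound the total curvature from below by sliding balls, as in the Alexandrov--Bakelman--Pucci method (cf.\ \cite{Sav}). By \eqref{eq:gauss}, $A$ is nondegenerate, so its signature is constant. Replacing $u$ by $-u$ if necessary, we may assume that $A$ has at least two negative eigenvalues. If $\kappa_i<0$, then \eqref{eq:gauss} gives $\sum_{l\neq i}\kappa_l>0$. Applying this to two different indices, we see that the modulus of every negative eigenvalue is less than the sum of the positive ones. Hence
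\begin{align}\label{eq:one-sided}
A\leq\frac1r\operatorname{Id}\quad\Longrightarrow\quad |\kappa_i|\leq\frac nr\quad\text{and}\quad |\kappa_i|\geq\frac{k(|x|)}{|H-\kappa_i|}\geq\frac{r\,k(|x|)}{n^2}\qquad\text{for all } i.
\end{align}

Fix $r>0$, and let $B\subset\R^n$ be a closed ball of radius $r$ whose center has norm $3r$. For each $y\in B$, take a ball of radius $r$ in $\R^{n+1}$ with center high above $y$, and lower it until it first touches $\mathcal M$. The set $\Sigma_r$ of all contact points is compact and lies over $\{r\leq|x|\leq5r\}$. At $X\in\Sigma_r$ we have $A\leq r^{-1}\operatorname{Id}$, and the center of the touching ball is $X+r\nu(X)$.

The map $X\mapsto X+r\nu(X)$ has differential $\operatorname{Id}-rA$, whose norm on $\Sigma_r$ is at most $n+1$ by \eqref{eq:one-sided}. The image of $\Sigma_r$ projects onto $B$. By the area formula, $\mathcal H^n(\Sigma_r)\geq c(n)r^n$. Using \eqref{eq:one-sided} once more, we get
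\[
\int_{\Sigma_r}|\det A|\,\d\mathcal H^n\geq c(n)\big(r^2k(5r)\big)^n .
\]
The sets $\Sigma_r$ with $r=6^j$, $j\geq0$, are disjoint. So \eqref{eq:total} yields
\[
\sum_{j\geq0}\big(6^{2j}k(5\cdot6^j)\big)^n<\infty .
\]
Since $s^2k(s)\leq900\,r^2k(5r)$ for $s\in[5r,30r]$, this proves \eqref{eq:graphs}.

Finally, in all cases $(r^2k(r))^n\leq C(n)\int_{r/2}^r(s^2k(s))^n\,\d s/s$, and the right-hand side tends to zero by \eqref{eq:graphs}.
\end{proof}

\section{Conclusion and perspectives}

Theorem~\ref{thm:main} settles the decay problem for Efimov's test: in every dimension, the divergence of $\int r\,a^2\,\d r$ is the exact condition, both for injectivity and for convexity of the image.

On the geometric side, the picture is not complete. For $n=2$, the proof of Theorem~\ref{thm:graphs} gives \eqref{eq:graphs} with exponent $1$. For $n\geq3$ we do not know whether the exponent $n$ is optimal, and we are led to the following question:

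\smallskip
\noindent
{\it If an entire graph in $\R^{n+1}$ satisfies $\operatorname{Ric}\leq-k(|x|)$, with $k$ positive and nonincreasing, must $\int^\infty rk(r)\,\d r$ be finite?}
\smallskip

Our argument also leaves open the question of Reilly and Yau for arbitrary complete hypersurfaces. Step 4 of Proposition~\ref{prop:triangle} uses that a bounded sequence of solutions has a limit point. On a hypersurface that is complete but not properly immersed this can fail, and a new idea seems to be needed.

\end{document}
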